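\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{parskip}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ul}{\underline}
\newcommand{\ov}{\overline}

\begin{document}

\title{A short proof of existence, boundary behaviour and Sobolev regularity for a singular $(p,q)$-Laplace problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the problem
\[
(P)\qquad -\Delta_pu-\Delta_qu=f(x)u^{-\delta},\quad u>0\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\]
on a bounded $C^2$ domain, with $1<q<p$, $\delta>0$ and a weight $f\ge0$ comparable to $\operatorname{dist}(x,\partial\Om)^{-\beta}$ near the boundary. We give a short proof of the theorem of Giacomoni, Kumar and Sreenadh on the existence, boundary behaviour and Sobolev regularity of the minimal solution for $\beta<p$, and we correct an exponent in its statement. The barriers are defined through their flux, in which the operator is linear. One pair of barriers then works on the whole domain and for all $\beta$ and $\delta$, and no gradient regularity theory is needed. We also prove uniqueness for every $\beta<p$, and recover non-existence for $\beta\ge p$ and H\"older continuity up to the boundary.

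\medskip
\noindent\textbf{Key words:} $(p,q)$-Laplacian, singular nonlinearity, barriers, Sobolev regularity, comparison principle.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35J75, 35J62, 35J92, 35B51, 35B65.
\end{abstract}

\section{Introduction}

This article concerns the singular Dirichlet problem
\[
(P)\quad\left\{\begin{aligned}
-\Delta_pu-\Delta_qu&=f(x)u^{-\delta},\quad u>0&&\text{in }\Om,\\
u&=0&&\text{on }\partial\Om.
\end{aligned}\right.
\]
Here $\Om\subset\mathbb R^N$ is a bounded domain of class $C^2$, $1<q<p<\infty$, $\delta>0$ and $\Delta_pu=\operatorname{div}(|\na u|^{p-2}\na u)$. Sums of two such operators describe diffusion that obeys one power law for small gradients and another for large ones. They have no homogeneity, so multiplying a known function by a constant does not simply rescale its equation.

For the Laplacian, the subject goes back to Crandall, Rabinowitz and Tartar \cite{CRT}. Lazer and McKenna \cite{LM} showed that, for a smooth positive weight, the solution has finite energy exactly when $\delta<3$. Boccardo and Orsina \cite{BO} treated integrable weights, and placed a power of the solution in the energy space by testing the equation with a power of $u$.

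For the $p$-Laplacian, Canino, Sciunzi and Trombetta \cite{CST} proved existence and uniqueness under summability conditions on $f$; see \cite{EMT} for a recent anisotropic version. Weights that behave like a negative power of the distance to the boundary were handled with sub- and supersolutions by Bougherara, Giacomoni and Hern\'andez \cite{BGH1,BGH2}. Hara \cite{Hara} constructed global barriers for homogeneous operators on rough domains, and Le \cite{Le} obtained sharp boundary asymptotics in the presence of a gradient term.

Among nonhomogeneous operators, the $\Phi$-Laplacian with a summable weight was studied in \cite{GCS}. The result that concerns us is the main existence theorem of Giacomoni, Kumar and Sreenadh \cite[Theorem 1.4]{GKS}. For $\beta+\delta\ge1$, with $\beta$ as in \eqref{f} below, their proof regularizes both $f$ and $u^{-\delta}$. It uses Schauder's fixed point theorem, global and interior $C^{1,\alpha}$ estimates, the strong maximum principle and an interior $L^\infty$ bound. It also uses two pairs of barriers in a boundary strip, one for $\beta+\delta>1$ and one for $\beta+\delta=1$, which depend on the regularization. The range $\beta+\delta<1$ has a separate proof, through a singular functional, a torsion-type function and an auxiliary ODE. We replace all of this by one construction.

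Let $d(x)=\operatorname{dist}(x,\partial\Om)$ and $\Om_r=\{x\in\Om:d(x)<r\}$. We assume that $0\le f\in L^\infty_{loc}(\Om)$ and that
\begin{equation}\label{f}
c_1d^{-\beta}\le f\le c_2d^{-\beta}\quad\text{in }\Om_{r_0}
\end{equation}
for some $\beta\ge0$ and $c_1,c_2,r_0>0$. The weight may vanish away from the boundary. The next two definitions are those of \cite{GKS}.

\begin{Definition}\label{def}
We call $u\in W^{1,p}_{loc}(\Om)$ a weak subsolution (supersolution) of $(P)$ when
\begin{enumerate}
\item[(i)] $u$ has a positive lower bound on each compact subset of $\Om$;
\item[(ii)] $-\Delta_pu-\Delta_qu\le fu^{-\delta}$ (respectively $\ge$) in the sense of distributions in $\Om$;
\item[(iii)] $u^\gamma\in W^{1,p}_0(\Om)$ for some $\gamma\ge1$.
\end{enumerate}
A weak solution is both a subsolution and a supersolution.
\end{Definition}

We say that a weak solution is \emph{minimal} if it lies below every weak supersolution. Fix any $L\ge\operatorname{diam}\Om$, so that $d\le L/2$. For $\beta<p$ and $0<t\le L/2$ put
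\[
\tau=\min\Big\{1,\frac{p-\beta}{p-1+\delta}\Big\},\qquad
\theta(t)=\begin{cases}
t&\text{if }\beta+\delta<1,\\
t\log^{\frac1{p-\beta}}(L/t)&\text{if }\beta+\delta=1,\\
t^{\frac{p-\beta}{p-1+\delta}}&\text{if }\beta+\delta>1.
\end{cases}
\]

\begin{Definition}
The conical shell $\mathcal C_{d_{\beta,\delta}}$ consists of the continuous functions $u$ with $\eta\,\theta(d)\le u\le\Gamma\,\theta(d)$ in $\Om$ for some $\eta,\Gamma>0$.
\end{Definition}

The main result is the following.

\begin{Theorem}\label{main}
Let $0\le\beta<p$. Then $(P)$ has a minimal weak solution $u$, and $u\in W^{1,p}_{loc}(\Om)\cap\mathcal C_{d_{\beta,\delta}}$. For $\rho>0$,
\begin{equation}\label{thr}
u^\rho\in W^{1,p}_0(\Om)\quad\Longleftrightarrow\quad\rho>\rho_*:=\frac{p-1}{p\tau}.
\end{equation}
In particular, $u\in W^{1,p}_0(\Om)$ if and only if $\delta<2+\frac{1-\beta p}{p-1}$.
\end{Theorem}

\begin{Remark}
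In the arXiv version of \cite{GKS}, whose numbering we follow, the threshold in \eqref{thr} is printed as $\rho_0=\frac{(p-1)(\beta+\delta-1)}{p-\beta}$. In that form the equivalence fails in both directions. Take $p=2$ and $f=1$.
\begin{itemize}
\item If $\delta=2$, then $\rho_0=1/2$. But $u$ is comparable to $d^{2/3}$, so Hardy's inequality gives $u^{3/4}\notin W^{1,2}_0(\Om)$.
\item If $\delta=5$, then $\rho_0=2$. But $\rho_*=3/2$, so $u^2\in W^{1,2}_0(\Om)$.
\end{itemize}
The number $\rho_0$ is the threshold for the exponent of the test function. Indeed, for $\beta+\delta\ge1$ we have $\rho_0=p\rho_*-(p-1)$, so \eqref{thr} says that
\[
u^{\frac{p-1+\gamma}{p}}\in W^{1,p}_0(\Om)\quad\Longleftrightarrow\quad\gamma>\rho_0 .
\]
The value $\rho_*$ agrees with the sufficient condition found in the proof of \cite[Lemma 2.4]{GKS}. The other assertions of \cite[Theorem 1.4]{GKS} are unchanged. The condition $c_1>0$ in \eqref{f} is needed there as well, since $(P)$ has no solution for $f=0$.
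\end{Remark}

We add three short complements, none of which is used to prove Theorem \ref{main}. The first removes the restriction $\beta<2-\frac1p$ from \cite[Theorem 1.5]{GKS}.

\begin{Theorem}\label{comp}
Let $0\le f\in L^\infty_{loc}(\Om)$ be arbitrary. If $v$ is a weak subsolution and $w$ a weak supersolution of $(P)$, then $v\le w$ a.e.\ in $\Om$. In particular, the solution in Theorem \ref{main} is the only weak solution.
\end{Theorem}

The other two recover \cite[Theorem 1.6]{GKS} and the H\"older continuity in \cite[Theorem 1.8]{GKS}. The boundary $C^{1,\alpha}$ estimate \cite[Theorem 1.7]{GKS} is neither used nor reproved here.

\begin{Theorem}\label{non}
If \eqref{f} holds with $\beta\ge p$, then $(P)$ has no weak supersolution, and hence no weak solution.
\end{Theorem}

\begin{Theorem}\label{hol}
The solution in Theorem \ref{main} belongs to $C^{0,\alpha}(\ov\Om)$ for some $\alpha\in(0,1)$.
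\end{Theorem}

The simplification has three sources.

(i) We prescribe the flux of a barrier as $\lambda F(d)\na d$ and recover the barrier by integration. The operator is then linear in $\lambda F$, and the $p$- and $q$-terms are never estimated separately.

(ii) One formula for $F$ covers the three regimes of $\beta+\delta$, and the barriers are valid in all of $\Om$. They supply both positivity and the $L^\infty$ bound, so existence reduces to convex minimization on subdomains.

(iii) The solution satisfies a reverse Hardy inequality, so $u^\rho\in W^{1,p}_0(\Om)$ exactly when $u^\rho/d\in L^p(\Om)$.

The individual devices have precedents. Inverting the flux is the usual way to build radial comparison functions, see \cite{PS}, and the semiconcavity of $d$ is classical \cite{CS}. Approximation between barriers is the standard scheme for such problems, see \cite{BGH1,BGH2,Hara}. The argument for the convergence of gradients comes from \cite{LL,BM}, and testing with powers of $u$ comes from \cite{BO,GKS}. Our contribution is the pair of barriers in Lemma \ref{bar}, the resulting proof, and the direct argument for Theorem \ref{comp}.

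The paper is arranged as follows. Section 2 contains the complete proof of Theorem \ref{main}. Theorems \ref{comp} and \ref{non} are proved in Section 3, and Theorem \ref{hol} in Section 4.

\section{Existence results}

The letters $c,C$ denote positive constants, and $X\asymp Y$ means $cY\le X\le CY$. Put
\[
a(s)=s^{p-1}+s^{q-1},\qquad A(\xi)=a(|\xi|)\frac{\xi}{|\xi|},\quad A(0)=0,\qquad\cL v=-\operatorname{div}A(\na v).
\]
Then $\cL=-\Delta_p-\Delta_q$, and $a$ is an increasing bijection of $[0,\infty)$. For $\xi\ne\xi'$ we have the usual inequalities
\begin{equation}\label{A}
\begin{gathered}
A(\xi)\cdot\xi\ge|\xi|^p,\qquad|A(\xi)|\le1+2|\xi|^{p-1},\\
\big(A(\xi)-A(\xi')\big)\cdot(\xi-\xi')\ge c\,(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2.
\end{gathered}
\end{equation}
Differential inequalities are meant weakly. Their right-hand sides are locally bounded, so by density they may be tested with nonnegative functions in $W^{1,p}_0(D)$, $D\Subset\Om$. Beyond basic Sobolev space theory, we use three classical facts.

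\begin{enumerate}
\item[(C1)] $|\na d|=1$ a.e.\ in $\Om$, and $d$ is $C^2$ up to the boundary in a thin strip $\Om_r$ \cite[Lemma 14.16]{GT}. Also, $\int_\Om d^s<\infty$ if and only if $s>-1$.
\item[(C2)] Hardy's inequality \cite{OK}: if $v\in W^{1,p}_0(\Om)$, then $v/d\in L^p(\Om)$.
\item[(C3)] Interior H\"older continuity \cite[Chapter 4, Theorem 1.1]{LU}. Let $v\in W^{1,p}(B_1)$ solve $-\operatorname{div}\tilde A(\na v)=b$, where $\tilde A(\xi)\cdot\xi\ge|\xi|^p$, $|\tilde A(\xi)|\le K(1+|\xi|^{p-1})$ and $|v|,|b|\le K$. Then $\|v\|_{C^{0,\alpha}(B_{1/2})}\le C$, with $\alpha\in(0,1)$ and $C$ depending only on $N,p,K$.
\end{enumerate}

After decreasing $r_0<L/2$, there is $M>0$ such that
\begin{equation}\label{d}
|\Delta d|\le M\ \text{ in }\Om_{2r_0},\qquad\Delta d\le M\ \text{ weakly in all of }\Om.
\end{equation}
The first bound follows from (C1). For the second, note that $d(x)^2-|x|^2=\min_{y\in\partial\Om}(|y|^2-2x\cdot y)$ is concave, so $\Delta(d^2)\le2N$. Testing this with $\varphi/d$ gives $\Delta d\le(N-1)/d$, which is bounded on $\{d>r_0\}$. The two bounds combine by a partition of unity.

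\begin{Lemma}\label{bar}
Let $0\le\beta<p$. There are locally Lipschitz functions $\ul u\le\ov u$, both comparable to $\theta(d)$, such that
\[
\cL\ul u\le f\ul u^{-\delta}\quad\text{and}\quad\cL\ov u\ge f\ov u^{-\delta}\qquad\text{in }\Om.
\]
\end{Lemma}

\begin{proof}
For $0<t\le L/2$ define
\[
h(t)=\Big(\int_t^Ls^{-\beta-\delta}\,ds\Big)^{\frac1{p-1+\delta}},\qquad H=h^{p-1},\qquad g=-H'=\frac{p-1}{p-1+\delta}\,t^{-\beta}(th)^{-\delta}.
\]
Evaluating the integral gives $h\asymp\theta(t)/t$, which is $1$, $\log^{1/(p-\beta)}(L/t)$ or $t^{\tau-1}$. Since $\tau>0$, it follows that
\begin{equation}\label{h}
\int_0^th(s)\,ds\asymp\theta(t),\qquad g(t)\asymp t^{-\beta}\theta(t)^{-\delta}.
\end{equation}
For $\lambda>0$ set
\[
F_-(t)=e^{Mt}\big(H(t)-H(r_0)\big)^+,\qquad F_+(t)=e^{-Mt}H(t),\qquad
w^\pm_\lambda(x)=\int_0^{d(x)}a^{-1}\big(\lambda F_\pm(s)\big)\,ds .
\]
On $(0,r_0/2]$ we have $F_\pm\asymp H\ge H(r_0/2)>0$, and $a^{-1}(y)\asymp y^{1/(p-1)}$ when $y$ is bounded away from zero. Hence $a^{-1}(\lambda F_\pm)\asymp h$ on this interval, with constants depending on $\lambda$. By \eqref{h}, $w_\lambda^\pm$ is finite and
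\[
w^\pm_\lambda\asymp\theta(d)
\]
in $\Om_{r_0/2}$. The same holds in the rest of $\Om$, where both sides lie between positive constants.

Because $|\na d|=1$ a.e., the flux is $A(\na w_\lambda^\pm)=\lambda F_\pm(d)\na d$. Therefore
\[
\cL w^\pm_\lambda=-\lambda\big(F_\pm'(d)+F_\pm(d)\Delta d\big),
\]
where $\Delta d$ acts on the Lipschitz test function $F_\pm(d)\varphi$. Now
\[
F_-'=MF_--e^{Mt}g\,\mathbf 1_{\{t<r_0\}},\qquad F_+'=-MF_+-e^{-Mt}g,
\]
and $F_-$ vanishes for $t\ge r_0$. So \eqref{d} yields
\begin{equation}\label{Lw}
\cL w^-_\lambda\le\lambda e^{ML}g(d)\,\mathbf 1_{\Om_{r_0}},\qquad\cL w^+_\lambda\ge\lambda e^{-ML}g(d)\qquad\text{in }\Om.
\end{equation}

Let $\lambda\ge1$, $\ul u=w^-_{1/\lambda}$ and $\ov u=w^+_\lambda$. Then $\ul u\le w_1^-\le C\theta(d)$ and $\ov u\ge w^+_1\ge c\,\theta(d)$. Moreover $f\le Cd^{-\beta}$ in all of $\Om$, since $f$ is locally bounded. By \eqref{f} and \eqref{h},
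\[
f\ul u^{-\delta}\ge c\,g(d)\,\mathbf 1_{\Om_{r_0}},\qquad f\ov u^{-\delta}\le Cg(d)\qquad\text{in }\Om,
\]
with $c$ and $C$ independent of $\lambda$. In view of \eqref{Lw}, both differential inequalities hold for large $\lambda$. Finally, $\lambda\ge e^{ML}$ gives $\lambda^{-1}F_-\le\lambda F_+$, and so $\ul u\le\ov u$.
\end{proof}

We also need the elementary form of the comparison principle.

\begin{Lemma}\label{loc}
Let $D\Subset\Om$ be open, and let $v,w\in W^{1,p}(D)$ satisfy $(v-w)^+\in W^{1,p}_0(D)$. Suppose that $\cL v\le b_1$ and $\cL w\ge b_2$ in $D$, where $b_1,b_2\in L^\infty(D)$ and $b_1\le b_2$ on $\{v>w\}$. Then $v\le w$ a.e.\ in $D$.
\end{Lemma}

\begin{proof}
Testing with $(v-w)^+$ gives $\int_{\{v>w\}}(A(\na v)-A(\na w))\cdot\na(v-w)\le0$. By \eqref{A}, $\na(v-w)^+=0$, and hence $(v-w)^+=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
\textbf{Step I: solutions on subdomains.} Let $D_n=\{x\in\Om:d(x)>1/n\}$ and
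\[
k(x,s)=f(x)\max\{s,\ul u(x)\}^{-\delta}.
\]
This function is bounded on $D_n\times\mathbb R$, and it is continuous and nonincreasing in $s$. Thus the functional
\[
v\longmapsto\int_{D_n}\Big(\frac{|\na v|^p}p+\frac{|\na v|^q}q-\int_0^vk(x,s)\,ds\Big)dx
\]
is convex, $C^1$ and coercive on $\ul u+W^{1,p}_0(D_n)$. It has a minimizer $u_n$, which solves $\cL u_n=k(x,u_n)$ in $D_n$.

On $\{\ul u>u_n\}$ we have $k(x,u_n)=f\ul u^{-\delta}$, so Lemma \ref{loc} gives $\ul u\le u_n$. In particular $k(x,u_n)=fu_n^{-\delta}$. Next, $0\le(u_n-\ov u)^+\le u_n-\ul u$, so $(u_n-\ov u)^+\in W^{1,p}_0(D_n)$, and Lemma \ref{loc} gives $u_n\le\ov u$. Hence
\begin{equation}\label{un}
\cL u_n=fu_n^{-\delta},\qquad\ul u\le u_n\le\ov u\qquad\text{in }D_n.
\end{equation}

\textbf{Step II: passage to the limit.} Let $0\le\zeta\in C_c^\infty(\Om)$ and let $n$ be large. By \eqref{un}, $u_n$ and $fu_n^{-\delta}$ are bounded on the support of $\zeta$, uniformly in $n$. Testing with $\zeta^pu_n$ and using \eqref{A}, we find
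\[
\int(\zeta|\na u_n|)^p\le C+C\int_{\operatorname{supp}\zeta}(\zeta|\na u_n|)^{p-1}.
\]
So $(u_n)$ is bounded in $W^{1,p}_{loc}(\Om)$. A subsequence converges to some $u$ weakly in $W^{1,p}_{loc}$, strongly in $L^p_{loc}$ and a.e., and $\ul u\le u\le\ov u$. Testing with $\zeta(u_n-u)$ gives
\begin{multline*}
\int\zeta\big(A(\na u_n)-A(\na u)\big)\cdot\na(u_n-u)\\
=\int\big(\zeta fu_n^{-\delta}-A(\na u_n)\cdot\na\zeta\big)(u_n-u)-\int\zeta A(\na u)\cdot\na(u_n-u)\longrightarrow0 .
\end{multline*}
By \eqref{A}, $\na u_n\to\na u$ a.e.\ along a further subsequence. As $A(\na u_n)$ is bounded in $L^{p/(p-1)}_{loc}$, it converges weakly to $A(\na u)$. Therefore $\cL u=fu^{-\delta}$ in $\Om$.

By (C3), $u$ is continuous in $\Om$. Since $\ul u\le u\le\ov u$, it belongs to $\mathcal C_{d_{\beta,\delta}}$, tends to zero at $\partial\Om$, and satisfies (i) and (ii) of Definition \ref{def}.

\textbf{Step III: minimality.} Let $w$ be a weak supersolution and $\e>0$. For large $n$ we have $u<\e$ in $\Om_{2/n}$, so $(u-w-\e)^+$ has compact support in $D_n$. Apply Lemma \ref{loc} to $u$ and $w+\e$, with $b_1=fu^{-\delta}$ and $b_2=fw^{-\delta}$. It gives $u\le w+\e$, and letting $\e\to0$ gives $u\le w$.

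\textbf{Step IV: Sobolev regularity.} From $u\asymp\theta(d)$ we get
\begin{equation}\label{pow}
c\,d^\tau\le u\le C_\sigma d^\sigma\qquad\text{for every }\sigma\in(0,\tau).
\end{equation}
By (C1), it follows that
\begin{equation}\label{int}
u^\rho/d\in L^p(\Om)\quad\Longleftrightarrow\quad p(\rho\tau-1)>-1\quad\Longleftrightarrow\quad\rho>\rho_*.
\end{equation}
Together with (C2), this shows that $\rho>\rho_*$ is necessary in \eqref{thr}.

For sufficiency, note that $\tau(p-1+\delta)\le p-\beta$. Hence \eqref{pow} gives $d^{p-\beta}\le Cu^{p-1+\delta}$, and so
\begin{equation}\label{rhs}
fu^{-\delta}\le Cu^{p-1}d^{-p}\qquad\text{in }\Om.
\end{equation}
Let $\rho>\rho_*$. Then $\gamma=p(\rho-1)+1$ is positive, because $\rho_*\ge1-\frac1p$. The function $(u^\gamma-\e^\gamma)^+$ lies in $W^{1,p}(\Om)$ and has compact support. Testing with it and using \eqref{A}, \eqref{rhs} and \eqref{int}, we obtain the reverse Hardy inequality
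\[
\frac\gamma{\rho^p}\int_{\{u>\e\}}|\na u^\rho|^p=\gamma\int_{\{u>\e\}}u^{\gamma-1}|\na u|^p\le\int_\Om fu^{\gamma-\delta}\le C\int_\Om\Big(\frac{u^\rho}d\Big)^p<\infty.
\]
Thus the functions $(u^\rho-\e^\rho)^+$ are bounded in $W^{1,p}_0(\Om)$. They converge uniformly to $u^\rho$ as $\e\to0$, so $u^\rho\in W^{1,p}_0(\Om)$. This proves \eqref{thr}. Taking $\rho$ large also gives (iii) of Definition \ref{def}, so $u$ is a weak solution.

Finally, $\rho_*<1$ means $\frac{p-\beta}{p-1+\delta}>\frac{p-1}p$, which is the same as $\delta<2+\frac{1-\beta p}{p-1}$.
\end{proof}

\section{Comparison principle and non-existence result}

In Theorem \ref{comp} the functions $v$ and $w$ may have infinite energy. The point of the proof is that both have finite energy on the set $\{v>w+\e\}$.

\begin{proof}[\textbf{Proof of Theorem \ref{comp}}]
Fix $\e>0$, and let $\gamma\ge1$ be such that $v^\gamma\in W^{1,p}_0(\Om)$. The function $z=(v-\e)^+$ is a Lipschitz function of $v^\gamma$ that vanishes at $0$, so $z\in W^{1,p}_0(\Om)$. Choose $z_j\in C_c^\infty(\Om)$ with $z_j\to z$ in $W^{1,p}(\Om)$ and a.e. Since $w>0$, the function $(z_j-w)^+$ has compact support. Testing $\cL w\ge0$ with it and using \eqref{A} gives
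\[
\int_{\{z_j>w\}}|\na w|^p\le\int_{\{z_j>w\}}\big(1+2|\na w|^{p-1}\big)|\na z_j|.
\]
By Young's inequality the left side is bounded uniformly in $j$. Hence $(z_j-w)^+$ is bounded in $W^{1,p}_0(\Om)$, and its a.e.\ limit
\[
\varphi=(z-w)^+=(v-w-\e)^+
\]
belongs to $W^{1,p}_0(\Om)$. On $E=\{\varphi>0\}$ we have $\na v=\na z$ and $\na w=\na z-\na\varphi$, so $\na v,\na w\in L^p(E)$.

Now choose $\psi_j\in C^\infty_c(\Om)$ with $\psi_j\to\varphi$ in $W^{1,p}(\Om)$. The functions $\varphi_j=\min\{\varphi,\psi_j^+\}$ have compact support, vanish outside $E$, and converge to $\varphi$ in $W^{1,p}(\Om)$. As $v>w$ on $E$,
\[
\int_E\big(A(\na v)-A(\na w)\big)\cdot\na\varphi_j\le\int_Ef\,(v^{-\delta}-w^{-\delta})\,\varphi_j\le0 .
\]
Letting $j\to\infty$ and using \eqref{A}, we get $\na\varphi=0$. Hence $v\le w+\e$, and $\e>0$ was arbitrary.
\end{proof}

For non-existence we follow the idea of \cite{GKS} and compare with a less singular weight.

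\begin{proof}[\textbf{Proof of Theorem \ref{non}}]
Suppose that $w$ is a weak supersolution, with $w^\gamma\in W^{1,p}_0(\Om)$. For $0\le\tilde\beta<p$, the weight $\tilde f=\min\{f,d^{-\tilde\beta}\}$ satisfies \eqref{f} with exponent $\tilde\beta$, and $w$ is also a supersolution for $\tilde f$. The minimal solution $\tilde u$ for $\tilde f$ therefore lies below $w$, and (C2) gives $\tilde u^\gamma/d\in L^p(\Om)$. By \eqref{int},
\[
\gamma>\frac{(p-1)(p-1+\delta)}{p(p-\tilde\beta)}.
\]
This fails when $\tilde\beta$ is close to $p$.
\end{proof}

\section{H\"older regularity}

The bounds \eqref{pow} and \eqref{rhs} allow the usual rescaling of the interior estimate.

\begin{proof}[\textbf{Proof of Theorem \ref{hol}}]
Fix $\sigma\in(0,\tau)$. For $x\in\Om$ put $r=d(x)/2$ and $v(y)=r^{-\sigma}u(x+ry)$, $y\in B_1$. Then
\[
-\Delta_pv-r^{(1-\sigma)(p-q)}\Delta_qv=r^{p-\sigma(p-1)}\,(fu^{-\delta})(x+ry)\quad\text{in }B_1 .
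\]
On $B_r(x)$ we have $r\le d\le3r$. So, by \eqref{pow} and \eqref{rhs}, both $v$ and the right-hand side are bounded independently of $x$. The same is true of the coefficient $r^{(1-\sigma)(p-q)}$. Thus (C3) applies with an exponent $\alpha$ independent of $x$, and we may take $\alpha\le\sigma$. For $|x-x'|<r/2$ it gives
\[
|u(x)-u(x')|\le Cr^{\sigma-\alpha}|x-x'|^\alpha\le C|x-x'|^\alpha .
\]
If instead $x'\in\Om$ and $|x-x'|\ge r/2$, then $d(x)$ and $d(x')$ are at most $5|x-x'|$. In that case \eqref{pow} gives $|u(x)-u(x')|\le C|x-x'|^\sigma\le C|x-x'|^\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} L. Boccardo and F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, \emph{Nonlinear Anal.} 19 (1992), 581--597.

\bibitem{BO} L. Boccardo and L. Orsina, Semilinear elliptic equations with singular nonlinearities, \emph{Calc. Var. Partial Differential Equations} 37 (2010), 363--380.

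\bibitem{BGH1} B. Bougherara, J. Giacomoni and J. Hern\'andez, Existence and regularity of weak solutions for singular elliptic problems, \emph{Electron. J. Differ. Equ. Conf.} 22 (2015), 19--30.

\bibitem{BGH2} B. Bougherara, J. Giacomoni and J. Hern\'andez, Some regularity results for a singular elliptic problem, \emph{Discrete Contin. Dyn. Syst.}, AIMS Proceedings (2015), 142--150.

\bibitem{CST} A. Canino, B. Sciunzi and A. Trombetta, Existence and uniqueness for $p$-Laplace equations involving singular nonlinearities, \emph{NoDEA Nonlinear Differential Equations Appl.} 23 (2016), Art. 8.

\bibitem{CS} P. Cannarsa and C. Sinestrari, \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, Boston, 2004.

\bibitem{CRT} M. G. Crandall, P. H. Rabinowitz and L. Tartar, On a Dirichlet problem with a singular nonlinearity, \emph{Comm. Partial Differential Equations} 2 (1977), 193--222.

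\bibitem{EMT} F. Esposito, L. Muglia and A. Trombetta, Singular Finsler $p$-Laplace equations in exterior domains, arXiv:2611.40672.

\bibitem{GKS} J. Giacomoni, D. Kumar and K. Sreenadh, Sobolev and H\"older regularity results for some singular nonhomogeneous quasilinear problems, \emph{Calc. Var. Partial Differential Equations} 60 (2021), Paper No. 121; arXiv:2004.06699.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{GCS} J. V. A. Gon\c{c}alves, M. L. M. Carvalho and C. A. Santos, Existence and regularity of positive solutions of quasilinear elliptic problems with singular semilinear term, arXiv:1703.08608.

\bibitem{Hara} T. Hara, Strong barriers for weighted quasilinear equations, arXiv:2211.12183.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, New York, 1968.

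\bibitem{LM} A. C. Lazer and P. J. McKenna, On a singular nonlinear elliptic boundary-value problem, \emph{Proc. Amer. Math. Soc.} 111 (1991), 721--730.

\bibitem{Le} P. Le, Boundary estimates for singular elliptic problems involving a gradient term, arXiv:2508.07360.

\bibitem{LL} J. Leray and J.-L. Lions, Quelques r\'esultats de Vi\v{s}ik sur les probl\`emes elliptiques non lin\'eaires par les m\'ethodes de Minty--Browder, \emph{Bull. Soc. Math. France} 93 (1965), 97--107.

\bibitem{OK} B. Opic and A. Kufner, \emph{Hardy-type Inequalities}, Pitman Research Notes in Mathematics 219, Longman, Harlow, 1990.

\bibitem{PS} P. Pucci and J. Serrin, \emph{The Maximum Principle}, Birkh\"auser, Basel, 2007.

\end{thebibliography}

\end{document}
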